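\documentclass[11pt]{article}
\usepackage{fullpage,times,amsmath,amssymb,amsthm,algorithm}
\usepackage[noend]{algpseudocode}
\usepackage{hyperref}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\eps}{\varepsilon}
\newcommand{\E}{\mathbb{E}}
\newcommand{\tE}{\widetilde{\mathbb{E}}}
\newcommand{\KL}{\mathrm{KL}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\cE}{\mathcal{E}}
\allowdisplaybreaks

\title{Estimating Entropy in Small Space\\ with Any Number of Passes and Any Confidence}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine how many samples are needed to estimate the entropy of a $k$-ary distribution to $\pm\eps$, with probability $1-\delta$, by an algorithm that has $m$ bits of memory and reads its samples $r$ times. For all $\eps$ below an absolute constant, and all $m$ from a constant number of words upward, the answer is
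\[
\Theta\left(\frac{k}{M\eps^2}+\frac{k}{\eps\log(2+M)}+\frac{\log^2k\cdot\log(1/\delta)}{\eps^2}\right),
\qquad M=\frac{\min\{rm,k\}}{\log(1/\delta)}.
\]
The case of one pass and constant $\delta$ was recently settled by Lyu and Huang. Our result shows that passes and memory are interchangeable, and that the median trick can be far from optimal, even with one pass and constant space. The main tool in the lower bound is a second-order inequality for the probability of any event that a small-space program can recognize.
\end{abstract}

\section{Introduction}

\noindent\textbf{Estimation with Limited Memory.}
Sample-optimal entropy estimators store a count for every symbol they see. Acharya, Bhadane, Indyk and Sun~\cite{ABIS} showed that twenty words of memory suffice, at the price of $O(k\log^2(1/\eps)/\eps^3)$ samples, and asked how samples trade against space. For algorithms that read the data once and succeed with constant probability, the trade-off is now known~\cite{LH}. We remove both restrictions.

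\medskip
\noindent\textbf{Several Passes.}
When samples sit on external storage, reading them again is cheaper than collecting new ones. A later pass can also use what earlier passes found. For example, it can track only those symbols that turned out to be informative. It is therefore not clear that $r$ passes with $m$ bits are worth only as much as one pass with $rm$ bits.

\medskip
\noindent\textbf{High Confidence.}
The median trick reduces the failure probability to $\delta$ and multiplies the number of samples by $\log(1/\delta)$. For $\delta=1/k$, this makes the known constant-space estimators superlinear in $k$. One may hope to pay for confidence with memory or passes instead.

\subsection{Problem Formulation}

Logarithms are natural. The entropy of a distribution $p$ on $k\ge2$ symbols is $H(p)=\sum_ip_i\log(1/p_i)$. An \emph{$(\eps,\delta)$ estimator} receives independent samples $X_1,\dots,X_n\sim p$ and, for every $p$, outputs a number within $\eps$ of $H(p)$ with probability at least $1-\delta$. Throughout, $0<\delta\le1/3$ and $\Lambda=\log(1/\delta)$.

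\smallskip
\noindent\textbf{Memory Model.}
An $r$-pass algorithm reads the same sequence $X_1,\dots,X_n$ in order $r$ times and has $m$ bits of memory. A \emph{word} is $\log_2(k\Lambda/\eps)$ bits, which for constant $\delta$ is essentially the word of~\cite{ABIS}. Our upper bound charges for all counters, random seeds and scratch space. Our lower bound charges only for the state carried from one sample to the next. It allows each update to depend arbitrarily on the pass, the position and a free random string. The output is a function of the final state and that string.

\smallskip
\noindent\textbf{Sample Complexity.}
We write $S(k,\eps,\delta;m,r)$ for the least $n$ for which there is an $(\eps,\delta)$ estimator with $r$ passes and $m$ bits. The letters $c,C$ and the symbols $\lesssim,\gtrsim$ refer to positive absolute constants.

\subsection{Prior Work}

\textbf{Unlimited Memory.}
For constant $\delta$ the sample complexity is $\Theta\big(\frac{k}{\eps\log k}+\frac{\log^2k}{\eps^2}\big)$~\cite{VV,JVHW,WY}. Hao and Orlitsky~\cite{HO} study small $\delta$ and prove the lower bound $\Omega\big(\frac{k}{\eps\log k}+\frac{\Lambda\log^2k}{\eps^2}\big)$.

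\smallskip
\noindent\textbf{One Pass.}
Aliakbarpour, McGregor, Nelson and Waingarten~\cite{AMNW} improved the constant-space bound of~\cite{ABIS} to $O(k\log^4(1/\eps)/\eps^2)$. The work closest to ours is by Lyu and Huang~\cite{LH}. For $\eps\le1/48$ and $m\ge C\log(k/\eps)$, they prove
\begin{equation}\label{eq:LH}
S(k,\eps,1/3;m,1)=\Theta\left(\frac{k}{m\eps^2}+\frac{k}{\eps\log\min\{m,k\}}+\frac{\log^2k}{\eps^2}\right).
\end{equation}

\smallskip
\noindent\textbf{Lower Bounds for Several Passes.}
Sample--space trade-offs were studied for collision probability in~\cite{CMVW} and for uniformity testing in~\cite{DGKR}. Multi-pass lower bounds are known for the needle problem~\cite{LZ,BGL}. Li and Lyu~\cite{LL} show that testing uniformity at distance $a$ requires $rmn=\widetilde\Omega(k/a^2)$. Their instance has entropy deficit $\Theta(a^2)$, so it gives $n=\widetilde\Omega(k/(rm\eps))$ for our problem.

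\subsection{Our Results and Techniques}

\begin{theorem}\label{thm:main}
There are absolute constants $\eps_0,C_0>0$ such that, for all $k\ge2$, $0<\eps\le\eps_0$, $0<\delta\le1/3$, $r\ge1$ and $m\ge C_0\log(k\Lambda/\eps)$,
\begin{equation}\label{eq:main}
S(k,\eps,\delta;m,r)=\Theta\left(\frac{k}{M\eps^2}+\frac{k}{\eps\log(2+M)}+\frac{\Lambda\log^2k}{\eps^2}\right),
\qquad\text{where } M=\frac{\min\{rm,k\}}{\Lambda}.
\end{equation}
\end{theorem}

We assume these parameter ranges from now on, and do not optimize $\eps_0$ or $C_0$. Table~\ref{tab} compares the theorem with earlier bounds.

\smallskip
\noindent\textbf{Remark.}
(1) Passes and memory enter only through their product. At constant $\eps$ and $\delta$, polylogarithmic space and polylogarithmically many passes still need $\Theta(k/\log\log k)$ samples. On the other hand, constant space and $k^{0.01}$ passes attain the unrestricted rate $k/\log k$.
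(2) In the setting of~\cite{ABIS}, with one pass, $O(1)$ words and constant $\eps$, failure probability $1/k$ takes $\Theta(k)$ samples. The median trick applied to~\eqref{eq:LH} gives $k\log k/\log\log k$.
(3) With unlimited memory the theorem gives $\Theta\big(\frac{k}{\eps\log(2+k/\Lambda)}+\frac{\Lambda\log^2k}{\eps^2}\big)$. For constant $\eps$ and $\Lambda=k/\log^4k$, this exceeds the lower bound of~\cite{HO} by a factor of order $\log k/\log\log k$.

\begin{table}[ht]
\caption{Sample complexity of estimating $H(p)$ in small space.}\label{tab}
\begin{center}
\begin{tabular}{|c|c|c|c|c|}\hline
Reference & Space & Passes & $\delta$ & Samples\\\hline
\cite{ABIS} & 20 words & 1 & $1/3$ & $O(k\log^2(1/\eps)/\eps^3)$\\\hline
\cite{AMNW} & $O(1)$ words & 1 & $1/3$ & $O(k\log^4(1/\eps)/\eps^2)$\\\hline
\cite{LL} & $m$ bits & any $r$ & constant & $\widetilde\Omega(k/(rm\eps))$\\\hline
\cite{LH} & $m$ bits & 1 & $1/3$ & tight, see \eqref{eq:LH}\\\hline
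Theorem~\ref{thm:main} & $m$ bits & any $r$ & any & tight, see \eqref{eq:main}\\\hline
\end{tabular}
\end{center}
\end{table}

\noindent\textbf{The Algorithm.}
As in~\cite{LH}, we write entropy in terms of expected numbers of distinct symbols, split the sum into dyadic intervals, and extrapolate its tail. We estimate each piece with many small \emph{probes}, which can be spread over passes. Their seeds come from the sampler of Bellare, Goldreich and Goldwasser~\cite{BGG}. This lets many repetitions share the same samples with only $O(1)$ extra seed bits each.

\medskip
\noindent\textbf{The Lower Bounds.}
Our hard distributions are essentially those of~\cite{LH}, which build on Paninski~\cite{Pan} and on Wu and Yang~\cite{WY}. The analysis in~\cite{LH} uses the fact that the state is formed before the next sample is drawn, and this fails from the second pass on. We instead fix the states at both ends of a block of samples in every pass. This leaves a one-pass program with $rm$ bits whose input is conditioned on a rare event.

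Our main lemma (Lemma~\ref{lem:stream}) concerns certain perturbations of size $\eta$ of the input law. It says that the log-probability of any such event stays above its tangent line, up to an error of order $\eta^2$ with no factor of $k$. The quadratic error is what produces $\eps^2$ in the first term of~\eqref{eq:main}. The lemma holds event by event, so it also gives the dependence on $\delta$. It is a streaming analogue of the inequality that Chakrabarti and Regev~\cite{CR} proved for Gap-Hamming.

\medskip
\noindent\textbf{Some Useful Tools.}
We use Pinsker's inequality, the bound $\sum_x(\sqrt{P(x)}-\sqrt{Q(x)})^2\le\KL(P\|Q)$, and the following consequence of $\log y\le y-1$:
\begin{equation}\label{eq:log}
a\log(b/a)\ge(b-a)-2(b-a)^2\qquad(a>0,\ b\ge1/2).
\end{equation}
A variable $F$ is \emph{$\sigma^2$-subgaussian} if $\E e^{y(F-\E F)}\le e^{y^2\sigma^2/2}$ for all real $y$. By McDiarmid's inequality, a function of $t$ independent inputs that changes by at most $a$ when one input changes is $ta^2/4$-subgaussian.

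\begin{lemma}[Expander Walks~\cite{GG,Healy}]\label{lem:walk}
For every $q$ there is a regular graph on $\mathbb Z_q^2$ of degree $O(1)$, whose neighbors are computed with $O(1)$ additions, with the following property. Let $B_1,\dots,B_G$ be vertex sets of density at most $1/40$, and let $y_1,\dots,y_G$ be a random walk from a uniform vertex. Then $\Pr(\#\{g:y_g\in B_g\}>G/20)\le2e^{-cG}$.
\end{lemma}

\begin{lemma}[Voting]\label{lem:vote}
Suppose that $90\%$ of the numbers in a stream are within $\gamma$ of an unknown $y$. Then a number within $2\gamma$ of $y$ can be found while storing four values and four counters.
\end{lemma}
\begin{proof}
Round to the nearest multiple of $2\gamma$. The accurate numbers round to at most two values, both within $2\gamma$ of $y$. One of these has frequency at least $45\%$, and every value other than these two has frequency at most $10\%$. The Misra--Gries algorithm~\cite{MG} with four counters underestimates each frequency by at most $20\%$. Output the value with the largest counter.
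\end{proof}

\noindent\textbf{Outline.}
Section~\ref{sec:block} shows how to average probes, and Section~\ref{sec:alg} uses this to prove the upper bound. Section~\ref{sec:lower} proves the lower bound. The supporting lemmas are proved in the appendices.

\section{A Building Block: Averaging Probes over Several Passes}\label{sec:block}

For the upper bound we may assume $r\le k$. All parameters below are then polynomially bounded in $k\Lambda/\eps$, so every counter and every number, to the precision we need, fits in $O(1)$ words.

A \emph{probe} of length $t$ and width $w\ge1$ reads $t$ consecutive samples once and outputs a number $Z$. It is given the current position and a read-only uniform seed of $O(1)$ words. It may use $O(1)$ words while processing a sample, but it retains only $w$ of these bits between samples. Let $F$ be the mean of $Z$ over the seed, as a function of the samples. For $V\ge\sigma^2$, we call it a \emph{$(V,\sigma^2)$-probe} if $\E_{\rm seed}Z^2\le V$ on every input and $F$ is $\sigma^2$-subgaussian.

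\begin{lemma}[Averaging]\label{lem:avg}
Given a $(V,\sigma^2)$-probe, $\gamma>0$ and $\Lambda'\ge1$, Algorithm~\ref{alg:avg} estimates $\E Z$ to $\pm6\gamma$ with probability at least $1-e^{-\Lambda'}$. It uses $r$ passes, $m$ bits, and
\[
O\left(t+\frac{t\Lambda'}{\gamma^2}\Big(\sigma^2+\frac{wV}{rm}\Big)\right)\ \text{samples.}
\]
\end{lemma}

\begin{algorithm}[ht]
\caption{Averaging a probe}\label{alg:avg}
\begin{algorithmic}[1]
\State If $V\le\gamma^2$, output $0$ and stop. Round $r$ down to a power of two.
\State Let $P$ be the largest power of two that is at most $\min\{cm/w,\ V/\sigma^2\}$.
\State Let $N,J$ be the least powers of two with $N\ge CV/\gamma^2$ and $J\ge\max\{1,\ C\Lambda'\sigma^2/\gamma^2,\ C\Lambda'N/(rP)\}$.
\State Cut $tJ$ samples into $J$ segments. In each pass, run $P$ probes on each segment.
\State List the $rJP$ probes by pass and then by segment. Cut the list into $G=rJP/N$ groups of size $N$.
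\State Pad the seeds so that they form a binary field $\mathbb F$ with $|\mathbb F|\ge N$. The seeds of group $g$ are $\alpha_g+a\beta_g$ for $N$ fixed distinct $a\in\mathbb F$, where $(\alpha_g,\beta_g)$ follows the walk of Lemma~\ref{lem:walk} with $q=|\mathbb F|$.
\State Apply Lemma~\ref{lem:vote}, with accuracy $3\gamma$, to the stream of group averages.
\end{algorithmic}
\end{algorithm}

\begin{proof}
\emph{Memory.} We have $P\ge1$ when $C_0$ is large. The active probes retain $Pw$ bits and belong to at most $P$ consecutive groups. Their seeds can therefore be recomputed from one vertex and $O(P)$ bits describing steps of the walk. Outputs are collected in list order, so one running sum suffices. The total is $O(Pw)$ bits plus $O(1)$ words, which is at most $m$.

\emph{Error from the samples.} Each group is spread evenly over a \emph{window} of $J'=\min\{J,\max\{1,N/P\}\}$ consecutive segments, and $J'\ge C\sigma^2/\gamma^2$. There are $W=J/J'$ disjoint windows, each used by equally many groups. Call a window bad if the average of $F$ over it is more than $\gamma$ from $\E Z$. Windows are bad independently, each with probability at most $2e^{-J'\gamma^2/(2\sigma^2)}$. For large $C$, the probability that at least $W/20$ are bad is therefore at most
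\[
4^W e^{-J\gamma^2/(40\sigma^2)}\le e^{-J\gamma^2/(80\sigma^2)}\le e^{-\Lambda'}/2 .
\]

\emph{Error from the seeds.} Fix the samples. Seeds within a group are pairwise independent. By Chebyshev's inequality, a group average is more than $\gamma$ from its window average for at most $1/40$ of the vertices $(\alpha,\beta)$. Since $G\ge C\Lambda'$, Lemma~\ref{lem:walk} shows that this happens to more than $G/20$ groups with probability at most $e^{-\Lambda'}/2$.

Outside these two events, $90\%$ of the group averages are within $2\gamma$ of $\E Z$, and within $3\gamma$ after rounding errors. Lemma~\ref{lem:vote} gives the accuracy. The sample bound follows from $N/P\lesssim(\sigma^2+wV/m)/\gamma^2$.
\end{proof}

\section{An Interval-based Algorithm}\label{sec:alg}

\subsection{Description of the Algorithm}

Pad the alphabet so that $k\ge4$ is a power of two. Let $D(u)=\sum_i(1-(1-p_i)^u)$ be the expected number of distinct symbols in $u$ samples. Expanding the logarithm gives $H(p)=\sum_{u\ge1}(D(u+1)-D(u))/u$~\cite{Zhang,CWJ}. Summation by parts then shows that, for $t_0\le t_1$,
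\begin{equation}\label{eq:split}
H(p)=\underbrace{\sum_{1\le u<t_0}\frac{D(u+1)-D(u)}{u}}_{\text{head}}-\frac{D(t_0)}{t_0}+\sum_{t_0<u\le t_1}\frac{D(u)}{u(u-1)}+\underbrace{\sum_{u>t_1}\frac{D(u)}{u(u-1)}}_{\text{tail}} .
\end{equation}
The next two lemmas are proved in Appendix~\ref{app:upper}. The second is a version of~\cite[Lemma 3.3]{LH} with coefficients that can be computed in constant space.

\begin{lemma}[Counting Probe]\label{lem:count}
Let $t$ be a power of two and $\tau=\min\{t,k\}$. Let $U\subseteq\{1,\dots,t\}$ be an arithmetic progression whose size is a power of two. Let $a(u)\in[-A,A]$ be computable in $O(1)$ words. Then $|U|^{-1}\sum_{u\in U}a(u)D(u)$ is the mean of a $(10A^2\tau^2,A^2\tau)$-probe of length $t$ and width $O((k/\tau)^{2/3})$.
\end{lemma}

\begin{lemma}[Tail Bound]\label{lem:tail}
For integers $1\le L\le\log k$ and $T\ge1$, there are $c_1,\dots,c_L\in[-3^L,3^L]$, independent of $p$ and computable in $O(1)$ words, such that
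\[
\bigg|\sum_{u>LT}\frac{D(u)}{u(u-1)}-\frac1T\sum_{l=1}^Lc_lD(lT)\bigg|\le\frac{18k}{TL^2}.
\]
\end{lemma}

For the head we use a probe of length $2t_0$. Its seed is a position $a\le t_0$, and its output is
\[
\sum_{1\le u<t_0}\frac1u\,\one\{X_a\notin\{X_{a+1},\dots,X_{a+u}\}\}.
\]
Its mean is the head. For $t_0\le k$, both its width and its output are $O(\log k)$. Changing one sample affects the output for at most three positions $a$: its own, and the preceding occurrences of its old and new values. So we may take $V=O(\log^2k)$ and $\sigma^2=V/t_0$.

\begin{algorithm}[ht]
\caption{Entropy estimation with $r$ passes and $m$ bits}\label{alg:main}
\begin{algorithmic}[1]
\State Let $t_0$ and $L$ be the largest powers of two at most $\max\{1,k/\log^3k\}$ and $\max\{1,\frac1{20}\log M\}$, respectively.
\State Let $T$ be the least power of two at least $36k/(\eps L^2)$, and let $t_1=LT$.
\State Form jobs $q=1,2,\dots$. The first three are the head, $-D(t_0)/t_0$, and $\frac1T\sum_lc_lD(lT)$. The others are the sums $\sum_{t<u\le2t}\frac{D(u)}{u(u-1)}$ for $t=2^jk\in[t_0,t_1)$, in order of increasing $|j|$.
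\State Estimate job $q$ to $\pm\eps/(8q^2)$ by Algorithm~\ref{alg:avg}, on its own part of the stream, with $\Lambda'=\Lambda+q$, with $m/3$ bits, and with $r_q=\lceil r/(4q^2)\rceil$ passes.
\State Output the sum of the estimates.
\end{algorithmic}
\end{algorithm}

\subsection{Performance Guarantees}

By~\eqref{eq:split}, Lemma~\ref{lem:tail} and a union bound, Algorithm~\ref{alg:main} is an $(\eps,\delta)$ estimator.

\medskip
\noindent\textbf{Memory Requirements.}
A job with $r_q\ge2$ has $r_q\le r/(2q^2)$. These jobs therefore fit into disjoint sets of consecutive passes. The jobs with $r_q=1$ run one after another during the first pass. At most two jobs are active at any time, and finished jobs are added to a running sum.

\medskip
\noindent\textbf{Sample Complexity.}
By Lemma~\ref{lem:avg} and $t_0\log^3k\lesssim k$, the first two jobs take $O\big(t_0+\frac{\Lambda}{\eps^2}(\log^2k+\frac k{rm})\big)$ samples. The third job is an instance of Lemma~\ref{lem:count} with $A=L3^L/T\lesssim\eps L^33^L/k$. As $\tau\le k$ and $L^69^L\lesssim1+M$, it takes
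\[
O\big(t_1(1+L^69^L/M)\big)=O(t_1+t_1/M)
\]
samples. The job for $t=2^jk$ has $A=1/t$ and $q\le2|j|+4$. It takes
\[
O\left(t+\frac{\Lambda}{\eps^2}\Big(q^5\min\{1,2^{-j}\}+q^7\,2^{-|j|/3}\frac{k}{rm}\Big)\right)
\]
samples. Only $O(\log\log k)$ values of $j$ are negative, so these costs sum to $O\big(t_1+\frac{\Lambda}{\eps^2}(\log^2k+\frac k{rm})\big)$. Finally, $t_1\lesssim k/(\eps\log(2+M))$ and $\Lambda/(rm)\le1/M$. This proves the upper bound in Theorem~\ref{thm:main}.

\section{Lower Bounds}\label{sec:lower}

Fix an $(\eps,\delta)$ estimator with $n$ samples, $r$ passes and $m$ bits. Write $s=rm$ and $d=\lfloor k/2\rfloor$.

\begin{proposition}\label{prop:pairs}
If $k\ge4$, then $\lceil n/d\rceil\ge c\Lambda/(s\eps^2)$.
\end{proposition}
\begin{proposition}\label{prop:rare}
If $M>1/\eps$, then $n\gtrsim k/(\eps\log M)$.
\end{proposition}

\begin{proof}[Proof of the lower bound in Theorem~\ref{thm:main}]
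Call the three terms of~\eqref{eq:main} $S_1,S_2,S_3$. For $a\in[1/4,1/3]$, the entropy of $(1-a,\frac a{k-1},\dots,\frac a{k-1})$ has derivative at least $\log k$ in $a$. Two values of $a$ at distance $3\eps/\log k$ give divergence $O(\eps^2/\log^2k)$ per sample. Distinguishing them with error $\delta$ needs total divergence $\Omega(\Lambda)$. Hence $n\gtrsim S_3$, as in~\cite{HO}.

For $k\le3$ the term $S_3$ dominates, so let $k\ge4$. If $s\ge k$, then $S_1\lesssim S_3$. If $s<k$ and $M\eps^2\le c/2$, Proposition~\ref{prop:pairs} gives $n\gtrsim S_1$. If $M\eps^2>c/2$, then $M>1/\eps$, and $S_1\lesssim k/(\eps\sqrt M)\lesssim n$ by Proposition~\ref{prop:rare}. So $n\gtrsim S_1$ in all cases. Finally, $n\gtrsim S_2$ follows from Proposition~\ref{prop:rare} if $M>1/\eps$, and from $S_2\lesssim S_1$ otherwise.
\end{proof}

\subsection{Biased Pairs}\label{sec:pairs}

For $\theta\in\{\pm1\}^d$ and $\rho\in[1/4,1/2]$, let
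\[
p_{\rho,\theta}(i,b)=\frac{1+\rho\theta_ib}{2d},\qquad i\in\{1,\dots,d\},\quad b\in\{\pm1\}.
\]
Its entropy does not depend on $\theta$, and it decreases in $\rho$ at rate at least $1/4$. Given $\theta$, we write a sample as $x=(i,z)$ with $z=\theta_ib$. Its law is $Q(i,z)=(1+\rho z)/(2d)$. The derivative of $\log Q(i,z)$ in $\rho$ is $\xi(z)=z/(1+\rho z)$. Note that $|\xi|\le2$ and $\E_Q[\xi\mid i]=0$.

\medskip
\noindent\textbf{Splitting the Derivative.}
Consider a block of $d$ samples $x_t=(i_t,z_t)$. Accompany each with an independent \emph{ghost} sample $x'_t=(i'_t,z'_t)\sim Q$, which the algorithm never sees. We say that each real or ghost sample \emph{hits} its index. Let $N_t(i)$ be the indicator that $i$ has no hit in the first $t$ steps. Let $\sigma_t(i)=\xi(z)$ if $i$ has exactly one hit in these steps and that hit has sign $z$, and let $\sigma_t(i)=0$ otherwise. Put $\gamma=1-1/d$ and $\beta_t=\gamma^{2t}\ge1/16$, and define
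\begin{align*}
h^{(1)}_t&=\frac{\xi(z_t)\big(\beta_{t-1}-N_{t-1}(i_t)\big)-\xi(z'_t)\big(\beta_{t-1}-N_{t-1}(i'_t)\big)}{\beta_{t-1}},&
h^{(2)}_t&=\frac{\sigma_{t-1}(i_t)-\sigma_{t-1}(i'_t)}{\beta_{t-1}}.
\end{align*}
Both are bounded, and both change sign when $x_t$ and $x'_t$ are exchanged. So for small $\eta$, each product $\prod_t(1+\eta h_t)$ is positive and has mean one under independent sampling. Call a real sample \emph{lonely} if no other real sample in its block has the same index.

\begin{lemma}[Decomposition]\label{lem:decomp}
For every block of real samples,
\[
\sum_{t=1}^d\xi(z_t)=\E_{\rm ghosts}\sum_{t=1}^d\big(h_t^{(1)}+h_t^{(2)}\big)+\gamma^{1-d}\sum_{t\text{ lonely}}\xi(z_t).
\]
\end{lemma}

The terms $h^{(1)}$ and $h^{(2)}$ describe correlations inside the block. They are controlled by the following lemma, in which $\eta_0$ is a small absolute constant.

\begin{lemma}[Streaming Tangent Bound]\label{lem:stream}
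Let $A$ be a nonempty set of blocks accepted by a deterministic one-pass program with at most $2^s$ states at each step. Let $\ell=-\log Q^{\otimes d}(A)$. For $h=h^{(1)}$ or $h=h^{(2)}$, and for $0<\eta\le\eta_0$,
\[
\log\E\Big[\prod_t(1+\eta h_t)\Bigm|A\Big]\ge\eta\,\E\Big[\sum_th_t\Bigm|A\Big]-C\eta^2(\ell+s+\log d).
\]
\end{lemma}

The lonely samples describe the correlation between the block and $\theta$. For them a two-party inequality suffices.

\begin{lemma}[Two-Party Tangent Bound]\label{lem:two}
Let $\theta$ and $b$ be independent random vectors in $\{\pm1\}^I$. Let $K$ be the sum of the KL divergences of their laws from the uniform law. For $0<\eta\le\eta_0$,
\[
\E_\theta\log\E_b\prod_{i\in I}(1+\eta\theta_ib_i)\ge\eta\,\E\sum_{i\in I}\theta_ib_i-C\eta^2K .
\]
\end{lemma}

These three lemmas are proved in Appendix~\ref{app:pairs}.

\begin{proof}[Proof of Proposition~\ref{prop:pairs}]
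Let $\rho_0=1/4$ and $\rho_1=\rho_0+12\eps$. Let $\cE$ be the event that the output is within $\eps$ of the entropy at $\rho_1$. Fix the random string so that the average over $\theta$ of $\Pr_{\rho_0,\theta}(\cE)+\Pr_{\rho_1,\theta}(\cE^c)$ is at most $2\delta$. This sum is then at most $2.5\delta\le5/6$ on a set $\mathcal G$ that contains at least a fifth of all $\theta$. Define
\[
\Psi(\rho)=\frac1{|\mathcal G|}\sum_{\theta\in\mathcal G}\log\frac1{\Pr_{\rho,\theta}(\cE)} .
\]
This function is finite and smooth, because $p_{\rho,\theta}$ has full support. The choice of $\mathcal G$ gives
\begin{equation}\label{eq:ends}
\Psi(\rho_1)\le\log6,\qquad \Psi(\rho_0)-\Psi(\rho_1)\ge\log\Big(1+\frac1{15\delta}\Big)\gtrsim\Lambda .
\end{equation}

Pad the stream with ignored samples so that it has $J=\lceil n/d\rceil$ blocks, and fix $\rho$. From now on, $\theta$ is uniform on $\mathcal G$, and given $\theta$ the samples are drawn from $p_{\rho,\theta}$ conditioned on $\cE$. Then $-\Psi'(\rho)=\E\sum\xi(z_t)$, where the sum is over all samples. We bound the three parts given by Lemma~\ref{lem:decomp}.

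\smallskip
\noindent\emph{Conditioning on the states.}
Let $\Pi$ list the states at the ends of all blocks in all passes. It has $sJ$ bits and determines $\cE$. Let $\Pi_j$ list the $2r$ states at the two ends of block $j$. Let $A_j$ be the set of blocks that take each of the $r$ entering states to the corresponding leaving state. A one-pass program with $2^s$ states accepts $A_j$, by simulating the $r$ passes side by side. The inputs that produce $\Pi$ form the set $A_1\times\dots\times A_J$. So given $(\theta,\Pi)$, the blocks are independent, and block $j$ is conditioned on $A_j$. With $\ell_j=-\log p_{\rho,\theta}^{\otimes d}(A_j)$, we have
\begin{equation}\label{eq:ell}
\E\sum_j\ell_j=\Psi+H(\Pi\mid\theta)\le\Psi+sJ .
\end{equation}
Suppose $L_j>0$ depends on $\theta$, on block $j$, and on auxiliary randomness private to that block. Suppose also that, for each $\theta$, it has mean one under unconditioned sampling. Then $\E[\prod_jL_j\mid\theta]\le1/\Pr_{\rho,\theta}(\cE)$, and Jensen's inequality gives
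\begin{equation}\label{eq:budget}
\sum_j\E\log\E[L_j\mid\theta,\Pi]=\E\log\E\Big[\prod_jL_j\Bigm|\theta,\Pi\Big]\le\Psi .
\end{equation}

\smallskip
\noindent\emph{Correlations inside a block.}
Take $L_j=\prod_t(1+\eta h_t)$ over block $j$. Lemma~\ref{lem:stream}, \eqref{eq:ell}, \eqref{eq:budget} and $\log d\lesssim s$ give, for both choices of $h$,
\begin{equation}\label{eq:part}
\eta\,\E\sum h_t\le\Psi+C\eta^2(\Psi+sJ).
\end{equation}

\smallskip
\noindent\emph{Lonely samples.}
We mark samples, as in~\cite{LH}. A sample is \emph{noise} with probability $1-\rho$, and then its sign $b$ is uniform. Otherwise $b=\theta_i$. This generates $p_{\rho,\theta}$, and $\E[z\one\{\text{noise}\}\mid z]=(1-\rho)\xi(z)$. Let $I$ be the set of indices of the lonely noise samples in block $j$, and let $b_I$ be their signs. Let $\omega$ consist of all indices and marks in the block, together with the signs $b$ of its other samples. Take $L_j=\prod_{i\in I}(1+\eta\theta_ib_i)$.

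The probability of a value of $(\theta,\Pi_j,\omega,b_I)$ is a product of three factors: a function of $(\theta,\Pi_j)$, the indicator that the block lies in $A_j$, and the unconditioned probability of $(\omega,b_I)$ given $\theta$. The second factor does not involve $\theta$. The third involves neither $b_I$ nor $\theta_I$. Hence $\theta$ and $b_I$ are independent given $(\Pi_j,\omega)$, and Lemma~\ref{lem:two} applies to the conditional laws of $\theta_I$ and $b_I$.

To bound $K$, consider the reference law in which $\theta$ is uniform on $\{\pm1\}^d$ and the block is unconditioned. Under it, $(\theta_I,b_I)$ is uniform given $\omega$. By the chain rule, $\E K$ is at most the mean divergence of the law of $(\theta,\omega,b_I)$ given $\Pi_j$ from this reference. That mean is $\log(2^d/|\mathcal G|)+I(\theta;\Pi_j)+\E\ell_j\le\log5+2s+\E\ell_j$. By Jensen's inequality and Lemma~\ref{lem:two},
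\[
\E\log\E[L_j\mid\theta,\Pi]\ge\E\log\E[L_j\mid\theta,\Pi_j,\omega]\ge\eta(1-\rho)\,\E\sum_{t\text{ lonely}}\xi(z_t)-C\eta^2(s+\E\ell_j),
\]
where the sum is over block $j$. Summing over $j$ shows that $\eta(1-\rho)\E\sum_{\rm lonely}\xi(z_t)$ also obeys the bound in~\eqref{eq:part}.

\smallskip
\noindent\emph{Integration.}
Since $\gamma^{1-d}/(1-\rho)\le2e$, the three parts together give $-\Psi'\le C\Psi/\eta+C\eta sJ$ on $[\rho_0,\rho_1]$. By Gronwall's inequality,
\[
\Psi(\rho_0)\le e^{12C\eps/\eta}\big(\Psi(\rho_1)+12C\eps\eta sJ\big).
\]
Take $\eta=C_1\eps$, which is allowed when $\eps_0$ is small. Then~\eqref{eq:ends} gives $c\Lambda\le(e^{12C/C_1}-1)\log6+O(\eps^2sJ)$. For a large constant $C_1$, the first term on the right is at most $c\Lambda/2$. Hence $J\gtrsim\Lambda/(s\eps^2)$.
\end{proof}

\subsection{Rare Symbols}\label{sec:rare}

We use moment-matching priors~\cite{WY}. As in~\cite{LH}, we add a common atom to both priors and generate the stream from an array of Bernoulli trials. The step that handles several passes is Lemma~\ref{lem:array}. Both lemmas below are proved in Appendix~\ref{app:rare}.

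\begin{lemma}[Priors]\label{lem:priors}
For every integer $L\ge1$, there are distributions $\pi_0,\pi_1$ on $\{0\}\cup[\frac1{640L},\frac L{40}]$ with the same first $L$ moments, with mean $\frac1{640L}$, and with $|\int\lambda\log\lambda\,d(\pi_1-\pi_0)|\ge\frac1{1600L}$.
\end{lemma}

\begin{lemma}[Divergence Bound]\label{lem:array}
Let $X_1,X_2,\dots$ be the entries, row by row, of a binary array with $R$ rows. Let $P$ be a law with independent columns. Let $Q$ be the product of its entry marginals, and let $q_t=P(X_t=1)$. Suppose that in each column, either the entries are independent, or they all satisfy
\[
0<q_t\le\lambda/R\le1/2\qquad\text{and}\qquad|P(X_t=1\mid X_{<t})/q_t-1|\le\eta\le1/2 .
\]
Let $\Pi$ list the end-of-pass states of a deterministic $r$-pass $m$-bit algorithm that reads the array. Then $\KL(P_\Pi\|Q_\Pi)\lesssim\eta(1+\lambda)rm$.
\end{lemma}

\begin{proof}[Proof of Proposition~\ref{prop:rare}]
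Here $M>1/\eps_0$ is large and $k\ge M\Lambda$. For a small constant $c_1$, set
\[
L=2\lceil5\log M\rceil,\qquad\alpha=L^{-2},\qquad\lambda_*=L/20,\qquad\lambda_0=c_1/(\eps L).
\]
Suppose for contradiction that $n\le d\lambda_0/2$. Under hypothesis $j\in\{0,1\}$, give $d$ symbols independent weights $\lambda_1,\dots,\lambda_d$. Each equals $\lambda_*$ with probability $\alpha$ and is drawn from $\pi_j$ otherwise. Give $d$ further symbols weight $\lambda_0$. Let $p$ be proportional to the weights.

\smallskip
\noindent\emph{The entropies differ.}
Put $y_i=\lambda_i/\lambda_0$, $a=\frac1d\sum_{i=1}^dy_i$ and $b=\frac1d\sum_{i=1}^dy_i\log y_i$. Then
\[
H(p)=\log d+\log(1+a)-\frac b{1+a}.
\]
The mean of $a$ is the same under both hypotheses, and it is at most $\eps/c_1\le1$. The two means of $b$ differ by at least $\eps/(3200c_1)$. Substituting the means into the formula gives values $H_0,H_1$, and $|H_0-H_1|\ge5\eps$ when $c_1$ is small.

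Since $\log(1/\eps)\le L$, every nonzero $y_i$ has $y_i\lesssim\eps L^2$ and $|\log y_i|\lesssim L$. In particular $|\E b|\lesssim L$. By Hoeffding's inequality, $a$ and $b$ are within $c\eps/L$ of their means except with probability $4e^{-\Omega(k/L^8)}$. In that case $|H(p)-H_j|\le\eps$.

\smallskip
\noindent\emph{The estimator gives a test.}
Form an array with $R$ rows and one column per symbol. Given the weights, a column of weight $\lambda$ has law $B_\lambda=\mathrm{Ber}(\lambda/R)^{\otimes R}$, independently of the others. Read the array row by row, and emit the column's symbol at each $1$. As $R\to\infty$, the emitted sequence converges in total variation to a Poisson number of independent samples from $p$. The Poisson mean is the total weight, which is at least $d\lambda_0\ge2n$. So fewer than $n$ symbols are emitted with probability at most $e^{-d\lambda_0/8}+o(1)$.

Run the estimator on the first $n$ emitted symbols. With a counter for them, this takes $O(m)$ bits. Since $k\ge M\Lambda$, the exceptional probabilities above total at most $\delta/10$ for large $R$. We obtain a test with error at most $1.1\delta$ under each hypothesis. The divergence between its two output laws is therefore $\Omega(\Lambda)$.

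\smallskip
\noindent\emph{No such test exists.}
Define $P_*=B_{\lambda_*}+\frac{1-\alpha}\alpha\int B_\lambda\,d(\pi_1-\pi_0)$. At a column with $N$ ones, for large $R$,
\[
\Big|\frac{P_*}{B_{\lambda_*}}-1\Big|\le L^2e^{2\lambda_*}\,\bigg|\int\Big(\frac\lambda{\lambda_*}\Big)^N\Big(1-\frac\lambda R\Big)^{R-N}d(\pi_1-\pi_0)\bigg| .
\]
If $N>L/2$, the integrand is at most $2^{-L/2}$. Otherwise, subtract from $(1-\lambda/R)^{R-N}$ its Taylor polynomial of degree $L/2$. This does not change the integral, and the remainder is at most $(L/40)^{L/2+1}/(L/2+1)!\le2^{-L/2}$. In both cases the display is at most $2L^2e^{L/10}2^{-L/2}\le e^{-L/5}\le M^{-2}$. Thus $P_*$ is a probability law. Its entries have mean $\lambda_*/R$, because $\pi_0$ and $\pi_1$ have the same mean.

Now draw the weights under hypothesis $0$, and let $Q$ be the law of the array given these weights. Obtain $P$ from $Q$ by giving each of the first $d$ columns that has weight $\lambda_*$ the law $P_*$. By the definition of $P_*$, the average of $P$ over the weights is the law of the array under hypothesis $1$. For fixed weights and a fixed random string, Lemma~\ref{lem:array} applies with $\eta=3M^{-2}$ and $\lambda=\lambda_*$. We also have $\KL(P\|Q)\le kM^{-2}$. By convexity and data processing, the divergence between the output laws is
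\[
O\big(LM^{-2}\min\{s,k\}\big)=O\big(\Lambda\log M/M\big).
\]
This is a contradiction for large $M$.
\end{proof}

\section{Open Problems}

Two questions remain beyond Theorem~\ref{thm:main}.
\begin{itemize}
\item Our lower bound uses that every pass reads the samples in the same order. Does reshuffling between passes reduce the sample complexity?
\item Our algorithm recomputes the seed of every active probe at every sample. Can the same trade-off be attained with constant time per sample?
\end{itemize}

\appendix

\section{Proofs from Section~\ref{sec:alg}}\label{app:upper}

\subsection{Proof of Lemma~\ref{lem:count}: Counting Probe}

The seed includes a uniform $u\in U$. Let $D_u\le\tau$ be the number of distinct symbols among the first $u$ samples, and let $B=k/\tau$. We construct $\widehat D$ that, for fixed samples and fixed $u$, has mean $D_u$ and second moment at most $10\tau^2$. The probe outputs $a(u)\widehat D$.

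If $B^{2/3}\ge\log k$, then $\tau=t$, and we sample a position as in~\cite{AMS}. Pick $j\le t$ uniformly. Set $\widehat D=t$ if $j\le u$ and $X_j\notin\{X_{j+1},\dots,X_u\}$, and set $\widehat D=0$ otherwise. The width is $O(\log k)$.

Otherwise, let $K$ be the least power of two with $K^2\ge B$. The seed specifies pairwise independent uniform symbols $y_1,\dots,y_B$. It also specifies a uniform part $R$ of a fixed partition of $\{1,\dots,B\}$ into intervals of size $K$. Call $j$ \emph{seen} if $y_j$ occurs among the first $u$ samples. The probe lists the first $K$ indices to be seen, breaking ties by index, and records which indices in $R$ are seen. The width is $O(K\log(2B))=O(B^{2/3})$, which is $O(1)$ words. Let $h$ be the number of seen indices, and $h_R$ the number of them in $R$. Set
\[
\widehat D=\tau\Big(\min\{h,K\}+\frac BK\,\#\{j\in R:\ j\text{ is seen but not listed}\}\Big).
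\]
Its mean over $R$ is $\tau h$, and $\E h=D_u/\tau$. Each index is seen with probability at most $1/B$. Pairwise independence gives $\E h^2\le2$ and
\[
\E\big[h_R^2\one\{h>K\}\big]\le\E[h_R(h_R-1)]+\frac KB\,\E\big[h\one\{h>K\}\big]\le\frac{K^2}{B^2}+\frac2B\le\frac{3K^2}{B^2}.
\]
Hence $\E\widehat D^2\le2\tau^2(2+3)$.

It remains to check subgaussianity. By McDiarmid's inequality, $D_u$ is $t/4$-subgaussian. It is also a sum of $k$ negatively associated indicators~\cite{DR}, so its moment generating function is at most the product of theirs. Thus it is $k/4$-subgaussian as well. By Jensen's inequality, the average of $a(u)D_u$ over $u$ is $A^2\tau$-subgaussian. \qed

\subsection{Proof of Lemma~\ref{lem:tail}: Tail Bound}

The weights $\frac1{u(u-1)}$ for $vT<u\le(v+1)T$ sum to $\frac1{Tv(v+1)}$. On this range, concavity gives $0\le D(u)-D(vT)\le k/v$. Replacing $D(u)$ by $D(vT)$ for all $v\ge L$ costs at most $k/(TL^2)$. Dropping the terms with $v>L^2$ costs at most the same amount. With $y_i=(1-p_i)^T$, what remains is
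\[
\frac1T\sum_i\sum_{v=L}^{L^2}\frac{1-y_i^v}{v(v+1)} .
\]
Let $W_v$ be a sum of $v$ independent uniform signs, and let $\mathcal T_j$ be the $j$th Chebyshev polynomial. The identity $\cos^v\phi=\E\cos(W_v\phi)$ says that $y^v=\E\,\mathcal T_{|W_v|}(y)$; see~\cite{SV}. Put $g_v(y)=\E\big[(1-\mathcal T_{|W_v|}(y))\one\{|W_v|\le L\}\big]$. On $[0,1]$,
\[
|1-y^v-g_v(y)|\le4e^{-L^2/(2v)}\le16v^2/L^4 .
\]
So replacing $1-y^v$ by $g_v(y)$ costs at most $16k/(TL^2)$.

The polynomial $\sum_{v=L}^{L^2}g_v/(v(v+1))$ has degree at most $L$ and vanishes at $1$. It therefore equals $\sum_{l=1}^Lc_l(1-y^l)$ for some $c_l$, and $\sum_i(1-y_i^l)=D(lT)$. The absolute coefficients of $\mathcal T_j$ sum to at most $3^j$, so $|c_l|\le3^L$. By the closed forms for binomial and Chebyshev coefficients, $c_l$ is a sum of $O(L^3)$ terms of size at most $3^L$. Each term is a product of $O(L^2)$ ratios of integers of size $O(L^2)$. Floating-point arithmetic on $O(1)$ words thus computes $c_l$ to any inverse polynomial precision. \qed

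\section{Proofs from Section~\ref{sec:pairs}}\label{app:pairs}

\subsection{Proof of Lemma~\ref{lem:decomp}: Decomposition}

Let $W_t=\sum_i\sigma_t(i)$. The real sample at step $t$ adds $\zeta=\xi(z_t)N_{t-1}(i_t)-\sigma_{t-1}(i_t)$ to this sum. The ghost then erases each term with probability $1/d$, and any term that it creates has mean zero. Averaging over this one ghost gives
\[
\E W_t=\gamma(W_{t-1}+\zeta),\qquad \E\big[h^{(1)}_t+h^{(2)}_t\big]=\xi(z_t)-\frac{\zeta+W_{t-1}/d}{\beta_{t-1}} .
\]
Therefore $\xi(z_t)=\E\big[h^{(1)}_t+h^{(2)}_t+\gamma W_t/\beta_t-\gamma W_{t-1}/\beta_{t-1}\big]$. Sum over $t$ and average over all ghosts. We have $W_0=0$ and $\E W_d=\gamma^d\sum_{t\text{ lonely}}\xi(z_t)$, which gives the lemma. \qed

\subsection{Proof of Lemma~\ref{lem:two}: Two-Party Tangent Bound}

We expose the two vectors in opposite orders, a device used for correlation estimation in~\cite{HLPS}. Order $I$, and let
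\[
\bar\theta_i=\E[\theta_i\mid\theta_{>i}],\qquad\bar b_i=\E[b_i\mid b_{<i}],\qquad u_i=\eta(\theta_i-\bar\theta_i)(b_i-\bar b_i).
\]
For each $\theta$, the product $\prod_j(1+u_j)$ is a positive probability density with respect to the law of $b$. By Jensen's inequality, the left side of the lemma is at least
\[
\sum_i\E\Big[\prod_j(1+u_j)\cdot\log\frac{1+\eta\theta_ib_i}{1+u_i}\Big].
\]
The $i$th logarithm depends only on $\theta_{\ge i}$ and $b_{\le i}$. Averaging over $b_{>i}$, last coordinate first, removes the factors with $j>i$. Averaging next over $\theta_{<i}$, first coordinate first, removes those with $j<i$. By~\eqref{eq:log} and $\E u_i=0$, the $i$th term is at least $\eta\E\theta_ib_i-C\eta^2\E(\bar\theta_i^2+\bar b_i^2)$. Pinsker's inequality and the chain rule give $\sum_i\E(\bar\theta_i^2+\bar b_i^2)\le2K$. \qed

\subsection{Proof of Lemma~\ref{lem:stream}: Streaming Tangent Bound}

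Let $\mu$ be the law of the real and ghost samples conditioned on $A$. Let $P$ be the law with density $\prod_t(1+\eta h_t)$ with respect to unconditioned sampling. We perturb $\mu$ into a law $\tilde\mu$ that imitates $P$ but leaves the law of each transition of the program unchanged. We then apply Jensen's inequality under $\tilde\mu$.

\medskip
\noindent\textbf{Notation.}
For $h^{(1)}$, let $v_t(i)=N_t(i)$ and $\bar v_t=\beta_t$. For $h^{(2)}$, let $v_t(i)=(N_t(i),\sigma_t(i)/4)$ and $\bar v_t=(\beta_t,0)$. Let $f_t(i)$ be the last coordinate of $v_t(i)-\bar v_t$. In both cases
\[
h_t=g_t(z_t)f_{t-1}(i_t)-g_t(z'_t)f_{t-1}(i'_t)
\]
for a deterministic function $g_t$ with $|g_t|\le64$. The vector $v_t=(v_t(i))_i$ satisfies $v_t=T_tv_{t-1}$, where the linear map $T_t$ depends only on $(x_t,x'_t)$ and acts on each index separately. It is the identity at indices that are not hit in step $t$. At a hit index, it ignores the last coordinate and has norm at most $1/2$.

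Let $Y_t$ be the state of the program after $t$ real samples. Under $\mu$, the pair $(x_t,x'_t)$ depends on the past only through $Y_{t-1}$. Write its conditional law as $\lambda(x)Q(x)Q(x')$, where $\lambda$ depends on $t$ and $Y_{t-1}$. Let $\kappa_t=\E_\mu\KL(\lambda Q\|Q)$. By the chain rule, $\sum_t\kappa_t=\ell$. Put
\[
w=\frac{\min\{1,\lambda(x),\lambda(x')\}}{\lambda(x)}\in[0,1].
\]
For fixed $Y_{t-1}$ and $(x,x')\sim\lambda Q\otimes Q$, we have
\begin{align}
\E[w\phi]&=0&&\text{if }\phi(x,x')=-\phi(x',x),\label{eq:w1}\\
\E[w^2\phi]&\le\E_{Q\otimes Q}\,\phi&&\text{if }\phi\ge0,\label{eq:w2}\\
\E(1-w)^2&\le16\,\KL(\lambda Q\|Q).\label{eq:w3}
\end{align}
The first two hold because $\lambda(x)w$ is symmetric and at most one. The third follows from the pointwise bound $\lambda(x)(1-w)^2\le4\big(|\sqrt{\lambda(x)}-1|+|\sqrt{\lambda(x')}-1|\big)^2$.

\medskip
\noindent\textbf{The Perturbed Law.}
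Suppose $\tilde\mu$ has been defined on the first $t-1$ steps, and write $\tE$ for its expectation. Dropping the subscript $t-1$ from $v$, $\bar v$ and $Y$, let
\[
\alpha(i)=\tE\big[v(i)-\bar v\bigm|Y,v(1),\dots,v(i-1)\big],\qquad a_t=\tE\sum_i\|\alpha(i)\|^2 .
\]
Let $\hat f(i)$ be the last coordinate of $v(i)-\bar v-\alpha(i)$. Given $Y$, the $\hat f(i)$ are martingale differences bounded by one. Let $\hat h_t$ be $h_t$ with $\hat f$ in place of $f_{t-1}$, and let $u_t=\eta w\hat h_t$. Under $\tilde\mu$, draw step $t$ with probabilities $\lambda(x)Q(x)Q(x')(1+u_t)$. These sum to one by~\eqref{eq:w1}. Since $\tE[\hat f(i)\mid Y]=0$, induction on $t$ shows that
\begin{equation}\label{eq:same}
(Y_{t-1},x_t,x'_t)\text{ has the same law under $\tilde\mu$ and under $\mu$.}
\end{equation}

Let $\E_t$ denote expectation when the first $t-1$ steps follow $\tilde\mu$ and step $t$ follows $\lambda Q\otimes Q$. We have $\E_tu_t=0$ and $h_t-w\hat h_t=(1-w)h_t+w(h_t-\hat h_t)$. So~\eqref{eq:log}, \eqref{eq:w2} and~\eqref{eq:w3} give
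\begin{equation}\label{eq:step}
\Phi_t:=\tE\log\frac{1+\eta h_t}{1+u_t}\ge\eta\,\E_th_t-C\eta^2\Big(\kappa_t+\frac{a_t}d\Big).
\end{equation}
Since $d\tilde\mu/d\mu=\prod_t(1+u_t)$, Jensen's inequality gives $\log\E_\mu\prod_t(1+\eta h_t)\ge\sum_t\Phi_t$. Put $K=\ell+s+\log d$. The lemma now follows from the two claims
\begin{equation}\label{eq:claims}
\max_ta_t\lesssim K\qquad\text{and}\qquad\sum_t|\E_th_t-\E_\mu h_t|\lesssim\eta K .
\end{equation}

\medskip
\noindent\textbf{First Claim.}
Let $\bar h=\E_t[h_t\mid Y,x_t,x'_t]$. It is bounded and antisymmetric, and by~\eqref{eq:w2} it satisfies $\E_t[w^2\bar h^2]\lesssim a_t/d$. By~\eqref{eq:w1} and~\eqref{eq:w3},
\[
|\E_th_t|=\big|\E_t[(1-w)^2\bar h]+\E_t[(1-w)w\bar h]\big|\lesssim\kappa_t+a_t/d .
\]
Together with~\eqref{eq:same} and~\eqref{eq:step}, this bounds the divergence on the first $t$ steps:
\[
\KL(\tilde\mu_{\le t}\|P_{\le t})=\sum_{j\le t}(\kappa_j-\Phi_j)\lesssim\ell+\frac1d\sum_{j\le t}a_j .
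\]

By antisymmetry of $h$, the unordered pairs $\{x_j,x'_j\}$ have the same joint law under $P$ as under independent sampling. So under $P$, the vector $v_t$ is generated by $2t$ independent hits. Let $R_t$ be its law when the number of hits is instead Poisson with mean $2t$. This is a product law over the indices, and its mean at each index is within $O(1/d)$ of $\bar v_t$. The Poisson variable equals $2t$ with probability $\Omega(d^{-1/2})$. Hence the law of $v_t$ under $P$ is pointwise at most $C\sqrt d\,R_t$. Conditioning on $Y_t$ raises a divergence by at most $s$ on average. Therefore
\[
\tE\,\KL\big(\tilde\mu(v_t\in\cdot\mid Y_t)\,\big\|\,R_t\big)\le s+\KL(\tilde\mu_{\le t}\|P_{\le t})+\log(C\sqrt d).
\]
The chain rule over indices and Pinsker's inequality now give $a_{t+1}\le CK+\frac Cd\sum_{j\le t}a_j$. Since $a_1=0$, it follows that $a_t\le CK(1+C/d)^d\lesssim K$ for all $t\le d$.

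\medskip
\noindent\textbf{Second Claim.}
Let $e_t=\tE[v_t\mid Y_t]-\E_\mu[v_t\mid Y_t]$. This is a function of $Y_t$, and $e_0=0$. Below, $\E$ refers to the common law in~\eqref{eq:same}.

Let $\Gamma_i$ be the vector $\tE[v\,\hat f(i)\mid Y]$ with its last coordinate at index $i$ set to zero. Put
\[
G_t=\eta w\big(g_t(z_t)\Gamma_{i_t}-g_t(z'_t)\Gamma_{i'_t}\big).
\]
Given $Y$, conditioning on $(x_t,x'_t)$ does not affect the past under $\mu$. Under $\tilde\mu$, it reweights the past by $1+u_t$. The coordinates that we set to zero are ignored by $T_t$. Hence
\begin{equation}\label{eq:rec}
e_t=\E\big[T_t(e_{t-1}+G_t)\bigm|Y_t\big],\qquad\text{and}\qquad\E[G_t\mid Y_{t-1}]=0\ \text{ by \eqref{eq:w1}}.
\end{equation}

We next bound $G_t$. For $j\ne i$, orthogonality of martingale differences shows that the entry of $\Gamma_i$ at index $j$ is $\tE[\alpha(j)\hat f(i)\mid Y]$. For fixed $j$, Bessel's inequality bounds the sum over $i$ of the squared norms of these entries by $\tE[\|\alpha(j)\|^2\mid Y]$. At index $i$ itself, a nonzero entry remains only for $h^{(2)}$, and it is $\tE[N(i)\hat f(i)\mid Y]$. Since $N(i)\sigma(i)=0$, its square is at most $\tE[\|\alpha(i)\|^2\mid Y]$. Thus $\E\sum_i\|\Gamma_i\|^2\le2a_t$. By~\eqref{eq:w2} and the first claim,
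\[
\sum_t\E\|G_t\|^2\lesssim\eta^2\sum_t\frac{a_t}d\lesssim\eta^2K .
\]

Let $\|\cdot\|_{\rm hit}$ be the norm of the restriction of a vector to $\{i_t,i'_t\}$. Then $\|T_te\|^2\le\|e\|^2-\frac34\|e\|_{\rm hit}^2$ for every $e$. So~\eqref{eq:rec} gives
\[
\E\|e_t\|^2\le\E\|e_{t-1}\|^2+\E\|G_t\|^2-\tfrac34\,\E\|e_{t-1}+G_t\|_{\rm hit}^2 .
\]
Summing over $t$ and using the triangle inequality yields $\sum_t\E\|e_{t-1}\|_{\rm hit}^2\lesssim\eta^2K$.

Finally, $\E_th_t-\E_\mu h_t=\E\phi_t$, where $\phi_t$ is $h_t$ with $f_{t-1}(i)$ replaced by the last coordinate of $e_{t-1}(i)$. This function is antisymmetric, and $|\phi_t|\lesssim\|e_{t-1}\|_{\rm hit}$. By~\eqref{eq:w1}, the Cauchy--Schwarz inequality and~\eqref{eq:w3},
\[
\sum_t|\E\phi_t|=\sum_t\big|\E[(1-w)\phi_t]\big|\lesssim\sqrt\ell\cdot\sqrt{\eta^2K}\le\eta K .
\]
This proves~\eqref{eq:claims} and the lemma. \qed

\section{Proofs from Section~\ref{sec:rare}}\label{app:rare}

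\subsection{Proof of Lemma~\ref{lem:priors}: Priors}

Let $a=1/(16L^2)$. Suppose a polynomial $g$ of degree at most $L$ is within $1/5$ of $\log$ on $[a,1]$. Then $q(x)=g(x)-g(x/2)$ vanishes at $0$ and is within $2/5$ of $\log2$ on $[2a,1]$. Let $B=\max_{[0,1]}|q|$. Markov's inequality for polynomials gives $|q'|\le2L^2B$ on $[0,1]$, so $|q|\le B/4$ on $[0,2a]$. Hence $B\le\log2+2/5$, and
\[
\log2-2/5\le q(2a)\le(\log2+2/5)/4 .
\]
This is false, so no such $g$ exists.

By duality for uniform approximation, there are two distributions on $[a,1]$ with the same first $L$ moments whose means of $\log x$ differ by at least $2/5$. As in~\cite{WY}, multiply each by $a/x$ and put the missing mass at $0$. Then rescale by $\lambda=Lx/40$. The first $L$ moments still agree, and the mean is $aL/40=1/(640L)$. The mean of $\lambda\log\lambda$ is $\frac1{640L}\big(\log\frac L{40}+\E\log x\big)$, where $\E$ refers to the original distribution. \qed

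\subsection{Proof of Lemma~\ref{lem:array}: Divergence Bound}

Let $s=rm$. Let $\Pi^t$ consist of $\Pi$ and the $r$ states just before entry $t$. It has $2s$ bits and is a function of $(\Pi,X_{<t})$. Under the product law $Q$, the conditional law of $X_t$ given $(\Pi,X_{<t})$ depends only on $\Pi^t$. All expectations and informations below are under $P$. The chain rule gives
\[
\KL(P\|Q)\ge\KL(P_\Pi\|Q_\Pi)+\sum_tI(X_t;X_{<t}\mid\Pi^t).
\]
Columns with independent entries contribute nothing to the left side, so we drop them from all sums.

Write $p_t=P(X_t=1\mid X_{<t})=q_t(1+a_t)$. Then $a_t$ depends only on the column of $t$, has mean zero, and satisfies $|a_t|\le\eta$. With $\phi_t(x)=a_t(x-q_t)/(1-q_t)$, we have $\KL(P\|Q)=\sum_t\E\log(1+\phi_t(X_t))$. Let $X'_t$ be a copy of $X_t$ that is conditionally independent of $X_{<t}$ given $\Pi^t$. The variational formula for divergence gives
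\[
I(X_t;X_{<t}\mid\Pi^t)\ge\E\log(1+\phi_t(X_t))-\E\phi_t(X'_t).
\]
Put $\bar a_t=\E[a_t\mid\Pi^t]$ and $p_t^*=P(X_t=1\mid\Pi,X_{<t})$. Combining these facts,
\[
\KL(P_\Pi\|Q_\Pi)\le\sum_t\frac{\E[\bar a_t(X_t-q_t)]}{1-q_t}=\sum_t\frac{\E[\bar a_t(p_t^*-p_t)]+q_t\E\bar a_t^2}{1-q_t}.
\]
Let $y_t=|\sqrt{p_t^*}-\sqrt{p_t}|$. Then $\sum_t\E y_t^2\le\sum_tI(X_t;\Pi\mid X_{<t})\le s$. Also $|p_t^*-p_t|\le y_t^2+2y_t\sqrt{p_t}$, so $|\bar a_t(p_t^*-p_t)|\le2\eta y_t^2+p_t\bar a_t^2/\eta$. It follows that
\[
\KL(P_\Pi\|Q_\Pi)\lesssim\eta s+\frac{\lambda}{\eta R}\sum_t\E\bar a_t^2 .
\]

Fix a row with first entry $t_0$, and let $C_i$ denote column $i$. If entry $t$ of this row lies in column $i$, then $\Pi^t$ is a function of $(\Pi^{t_0},C_{<i})$. By independence of the columns and Pinsker's inequality,
\[
\E\bar a_t^2\le2\eta^2I(C_i;\Pi^{t_0}\mid C_{<i}).
\]
By the chain rule, each of the $R$ rows contributes at most $4\eta^2s$ to $\sum_t\E\bar a_t^2$. This gives $\KL(P_\Pi\|Q_\Pi)\lesssim\eta(1+\lambda)s$. \qed

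\end{document}
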